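\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ph}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\ee}{\mathrm e}

\title[Volume rigidity for triangle-free graphs]{Entropy and volume rigidity for triangle-free graphs with positive Lin--Lu--Yau curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

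\begin{document}
\begin{abstract}
We prove that a connected triangle-free graph $G=(V,E)$ with Lin--Lu--Yau curvature at least $\kappa>0$ on every edge satisfies
\[
 |V|\le 2^{2/\kappa},
\]
and that hypercubes are the only extremal graphs. This confirms a conjecture of Gamlath, Liu, Lu and Yuan, who proved the bound when $5$-cycles are excluded as well. The proof follows the entropy along a curve of probability measures modelled on the heat flow of the hypercube. It also gives a sharp volume comparison for weighted triangle-free graphs.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Bishop's theorem says that the round sphere has the largest volume among closed manifolds of a given dimension with a given positive lower bound on the Ricci curvature. Ollivier asked whether volume comparison has a counterpart for his coarse Ricci curvature \cite{Ollivier09}, \cite[Problem~L]{Ollivier10}. For graphs of positive curvature, the expected model is the hypercube $H_d$. We show that the hypercube is the extremal graph in the class of all triangle-free graphs, with no regularity assumption.

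\subsection{Lin--Lu--Yau curvature and volume}
Lin, Lu and Yau \cite{LLY} adapted Ollivier's curvature to graphs. They proved that a lower bound $\kappa>0$ on their curvature $\kappa_{\mathrm{LLY}}$ forces the diameter to be at most $2/\kappa$, and they bounded the number of vertices in terms of $\kappa$ and the maximum degree $\Delta$. No bound in terms of $\kappa$ alone holds in general, since every complete graph has curvature greater than $1$.

Gamlath, Liu, Lu and Yuan \cite{GLLY} obtained the sharp bound $|V|\le2^{2/\kappa}$ for graphs containing neither a $3$-cycle nor a $5$-cycle. They conjectured that it is enough to exclude triangles \cite[Conjecture~1]{GLLY}. Their proof shows that the proportion of neighbours of a vertex which are closer to a fixed root increases by at least $\kappa/2$ at each step away from the root. Pentagons destroy this property, as $C_5$ itself shows.

Volume growth under nonnegative curvature has recently been shown to be polynomial, in \cite{BHM} for transitive graphs and in \cite{BCH,DLZshort} for all graphs of bounded degree. In particular, Ding, Liu and Zhou \cite{DLZshort} proved that a ball of integer radius $r$ has at most $\binom{r+2\Delta-2}{r}$ vertices. A triangle-free graph with $\kappa_{\mathrm{LLY}}\ge\kappa$ has $\Delta\le2/\kappa$, so their theorem gives $|V|\le(27/4)^{2/\kappa}$. We are not aware of a better bound in the literature under the hypotheses of the conjecture.

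\subsection{Main results}
We first work with weighted graphs $G=(V,b,m)$. The jump rates, the Laplacian and the weighted degree are
\[
 q(x,y)=\frac{b(x,y)}{m(x)},\qquad
 Lf(x)=\sum_{y\sim x}q(x,y)\bigl(f(y)-f(x)\bigr),\qquad
 \Deg(x)=\sum_{y\sim x}q(x,y).
\]
Put $\vol(G)=\sum_xm(x)$ and $m_{\max}=\max_xm(x)$. Let $\kappa(x,y)$ be the Ollivier curvature of $L$, recalled in \eqref{eq:curvature}.

\begin{theorem}[Weighted volume comparison]\label{thm:weighted}
Let $G=(V,b,m)$ be a finite connected triangle-free weighted graph with $|V|\ge2$, and let $K>0$. Suppose that $\kappa(x,y)\ge K$ and $q(x,y)\ge K/2$ whenever $x\sim y$. Put $D=\max_x\Deg(x)$ and $S=2D/K$. Then, for every $o\in V$ and $s>0$,
\begin{equation}\label{eq:weighted}
 \sum_{y\in V}m(y)\,s^{\dist(o,y)}\le m_{\max}\,(1+s)^{S}.
\end{equation}
In particular $\vol(G)\le2^Sm_{\max}$. Equality holds in the last bound if and only if $S$ is an integer, the underlying graph is $H_S$, the mass $m$ is constant, and $q=K/2$ on every edge.
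\end{theorem}

For the normalized Laplacian the mass of a vertex is its degree. Theorem~\ref{thm:weighted} then bounds $|V|$ only up to the ratio between the maximum and the average degree. Removing this factor proves the conjecture.

\begin{theorem}[Cardinality bound and rigidity]\label{thm:main}
Let $G=(V,E)$ be a connected, locally finite, triangle-free simple graph with $|V|\ge2$. If $\kappa_{\mathrm{LLY}}(x,y)\ge\kappa>0$ on every edge, then
\[
 |V|\le2^{2/\kappa}.
\]
Equality holds if and only if $G\cong H_d$ and $\kappa=2/d$ for some integer $d\ge1$.
\end{theorem}

The paper \cite{GLLY} contains a second conjecture, that $|V|\le C^{\Delta}$ for all positively curved graphs. We do not address it here.

\subsection{Proof strategy and related work}
Our argument resembles the work of Ding, Liu and Zhou \cite{DLZentropy} on Bakry--\'Emery curvature. They bound the volume by following the entropy of the heat kernel from a point mass to equilibrium and comparing it with the entropy on the hypercube. Their comparison rests on a reverse Poincar\'e inequality with positive curvature, which is not available here: $C_5$ has positive Lin--Lu--Yau curvature and zero Bakry--\'Emery curvature. In place of the heat kernel of $G$, we use the heat kernel of the hypercube, transplanted to $G$ as a function of the distance to a root.

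The entropy of this curve of measures is controlled by two estimates. The first is a balance of edges between consecutive spheres, as in \cite{GLLY}. It is effective when typical vertices have many neighbours closer to the root. The second comes from describing a vertex by a sequence of questions, each asking whether a given neighbour lies on a geodesic towards it. This recursion is the one used in \cite{DLZshort}. We run it with a different potential, for which a negative answer always costs as much as it does on the hypercube. The price is an error term, which is small exactly when typical vertices have few neighbours closer to the root. The two estimates combine into a single differential inequality, and a maximum principle gives Theorem~\ref{thm:weighted}.

As in \cite{DLZentropy}, passing from volume to cardinality for the normalized Laplacian needs a further argument. Ours is a careful choice of the root and of the first few questions.

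\section{Preliminaries}\label{sec:preliminaries}

A weighted graph has symmetric edge weights $b(x,y)\ge0$ with $b(x,x)=0$, and masses $m(x)>0$. We write $x\sim y$ if $b(x,y)>0$. Let $N(x)$ be the set of neighbours of $x$, put $d_x=|N(x)|$, and let $\dist$ be the combinatorial distance. The curvature of an edge is
\begin{equation}\label{eq:curvature}
 \kappa(x,y)=\inf\bigl\{Lf(y)-Lf(x):\ f\text{ is $1$-Lipschitz},\ f(x)-f(y)=1\bigr\}.
\end{equation}
The normalized Laplacian of a simple graph corresponds to $b=1$ on edges and $m(x)=d_x$. In this case \eqref{eq:curvature} equals $\kappa_{\mathrm{LLY}}(x,y)$, by a theorem of M\"unch and Wojciechowski \cite{MW}. A $1$-Lipschitz function on a subset of $V$ extends to a $1$-Lipschitz function on $V$, so it suffices to define a test function on $N(x)\cup N(y)$.

The following result is used only to identify the extremal graphs.

\begin{theorem}[\cite{GLLY}]\label{thm:GLLY}
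Let $G$ be a connected simple graph with no $3$-cycle and no $5$-cycle, and suppose that $\kappa_{\mathrm{LLY}}\ge\kappa>0$ on every edge. Then $|V|\le2^{2/\kappa}$, with equality if and only if $G\cong H_d$ and $\kappa=2/d$ for some integer $d\ge1$.
\end{theorem}

\begin{example}\label{ex:cube}
Give $H_d$ constant mass and rates $K/2$. Every edge has curvature $K$, and $S=d$. The coordinates evolve independently, so the heat kernel at time $t$ between two vertices at distance $i$ is
\[
 \alpha^i(1-\alpha)^{d-i},\qquad \alpha=\frac{1-\ee^{-Kt}}2 .
\]
\end{example}

Until the end of Section~\ref{sec:rigidity}, $G$ satisfies the hypotheses of Theorem~\ref{thm:weighted}. Fix a root $o$ and write $|y|=\dist(o,y)$. The \emph{parents} and the \emph{children} of $x$ are the elements of
\[
 N^-(x)=\{y\sim x:|y|=|x|-1\},\qquad N^+(x)=\{y\sim x:|y|=|x|+1\},
\]
respectively. For $I\subseteq N(x)$ put
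\[
 \omega(x,I)=\frac2K\sum_{z\in I}q(x,z),\qquad \sigma(x)=\omega\bigl(x,N^-(x)\bigr).
\]
The hypotheses on the rates say that
\begin{equation}\label{eq:omega}
 |I|\le\omega(x,I)\le S .
\end{equation}
Finally, fix a number $m_*\ge m_{\max}$ and put $\theta=m/m_*$, so that $0<\theta\le1$.

\section{Entropy along the model flow}\label{sec:flow}

The entropy of a probability measure $\nu$ on $V$ is $H(\nu)=-\sum_y\nu(y)\log\nu(y)$. Jensen's inequality gives, for every positive function $W$,
\begin{equation}\label{eq:gibbs}
 H(\nu)+\E_\nu\log W\le\log\sum_yW(y),
\end{equation}
with equality when $\nu$ is proportional to $W$.

Guided by Example~\ref{ex:cube}, we use $\alpha\in(0,1)$ as the time parameter, and we always write
\[
 \beta=1-\alpha,\qquad \ell=\log(1/\beta).
\]
Define
\[
 k_\alpha(y)=\alpha^{|y|}\beta^{S-|y|},\qquad
 Z(\alpha)=\sum_y\theta(y)k_\alpha(y),\qquad
 \mu_\alpha=\frac{\theta k_\alpha}{Z(\alpha)}.
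\]
As $\alpha$ goes from $0$ to $1/2$, the measure $\mu_\alpha$ goes from the point mass at $o$ to the stationary measure $m/\vol(G)$. We write $\E_\alpha$ for expectation with respect to $y\sim\mu_\alpha$, and define the \emph{excess entropy}
\[
 \cH(\alpha)=H(\mu_\alpha)+\E_\alpha\log(\theta k_\alpha).
\]
On the hypercube of Example~\ref{ex:cube}, with $\theta=1$, the measure $\mu_\alpha$ is the heat kernel and $\cH$ vanishes identically.

\begin{proposition}\label{prop:evolution}
We have $\cH=\log Z$. Moreover, $\cH(\alpha)\to\log\theta(o)$ as $\alpha\downarrow0$, and
\begin{equation}\label{eq:evolution}
 \cH\bigl(\tfrac12\bigr)=\log\frac{\vol(G)}{2^Sm_*},\qquad
 \cH'(\alpha)=\frac{\E_\alpha|y|-\alpha S}{\alpha\beta}.
\end{equation}
\end{proposition}
\begin{proof}
The first assertion is the equality case of \eqref{eq:gibbs}. The limit and the value at $1/2$ are read off from $Z$. The derivative follows from $\partial_\alpha\log k_\alpha(y)=(|y|-\alpha S)/(\alpha\beta)$.
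\end{proof}

\begin{proposition}\label{prop:balance}
For every $\alpha\in(0,1)$ we have $\E_\alpha\sigma\le\alpha S$. If equality holds for some $\alpha$, then $G$ is bipartite and $\Deg\equiv D$.
\end{proposition}
\begin{proof}
Put $\sigma^+(x)=\omega(x,N^+(x))$. If $x$ is a parent of $y$, the symmetry of $b$ gives
\[
 \beta\,\mu_\alpha(y)q(y,x)=\alpha\,\mu_\alpha(x)q(x,y).
\]
Summing over all such pairs yields $\beta\,\E_\alpha\sigma=\alpha\,\E_\alpha\sigma^+$. Hence
\[
 \E_\alpha\sigma=\alpha\,\E_\alpha(\sigma+\sigma^+)\le\alpha S .
\]
Since $\mu_\alpha$ has full support, equality forces $\sigma+\sigma^+\equiv S$. Then $\Deg\equiv D$, and no edge joins two vertices at the same distance from $o$.
\end{proof}

\section{Entropy estimates from curvature}\label{sec:curvature}

For $x\in V$ and $I\subseteq N^+(x)$, define the potential
\[
 \Psi(x,I)=\omega(x,I)-\sigma(x).
\]
For $z\in I$, define the set of children inherited by $z$:
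\[
 J(x,I,z)=\{w\in N^+(z):\ N(w)\cap N(x)\subseteq I\}.
\]
The curvature bound is used only through the next lemma.

\begin{lemma}\label{lem:potential}
Let $z\in I\subseteq N^+(x)$ and $J=J(x,I,z)$. Then
\[
 \Psi(z,J)\le\Psi(x,I)-2 .
\]
This does not require the hypothesis $q\ge K/2$.
\end{lemma}
\begin{proof}
Since $G$ has no triangles, $N(x)$ and $N(z)$ are disjoint. Define $f$ on their union by
\[
 f|_{N(x)}=\begin{cases}2&\text{on }N^-(x),\\0&\text{on }I,\\1&\text{elsewhere},\end{cases}
 \qquad
 f|_{N(z)}=\begin{cases}1&\text{on }N^-(z),\\-1&\text{on }J,\\0&\text{elsewhere}.\end{cases}
\]
As $x\in N^-(z)$ and $z\in I$, we have $f(x)=1$ and $f(z)=0$. To see that $f$ is $1$-Lipschitz, consider vertices $u,v$ with $f(u)-f(v)\ge2$.
\begin{itemize}
\item If $f(u)=2$ and $f(v)=-1$, then $|u|=|x|-1$ and $|v|=|x|+2$, so $\dist(u,v)\ge3$.
\item If $f(u)=2$ and $f(v)=0$, then $|u|=|x|-1$ and $|v|\ge|x|+1$, so $\dist(u,v)\ge2$.
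\item If $f(u)=1$ and $f(v)=-1$, then $v\in J$. Either $u\in N^-(z)$, in which case $|v|-|u|=2$, or $u\in N(x)\setminus I$, in which case $u\not\sim v$ by the definition of $J$. In both cases $\dist(u,v)\ge2$.
\end{itemize}
Now $Lf(x)=-\frac K2\Psi(x,I)$ and $Lf(z)=-\frac K2\Psi(z,J)$, and \eqref{eq:curvature} gives $Lf(z)-Lf(x)\ge K$.
\end{proof}

For $I\subseteq N^+(x)$, let $C(x,I)$ be the set of vertices $y$ such that $|y|=|x|+\dist(x,y)$ and every neighbour of $x$ lying on a geodesic from $x$ to $y$ belongs to $I$. Thus $x\in C(x,I)$ and $C(o,N(o))=V$. Put
\[
 Q(x,I)=\sum_{y\in C(x,I)}\theta(y)\,\alpha^{|y|-|x|}\,\beta^{\Psi(x,I)+\sigma(y)-2(|y|-|x|)} .
\]

\begin{lemma}\label{lem:recursion}
Enumerate $I=\{z_0,\dots,z_{n-1}\}$ in any order. For $0\le k<n$, put
\[
 I_k=\{z_k,\dots,z_{n-1}\},\qquad J_k=J(x,I_k,z_k),\qquad e_k=\Psi(x,I)-2-\Psi(z_k,J_k).
\]
Then $e_k\ge\omega(x,I\setminus I_k)$, and
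\begin{equation}\label{eq:recursion}
 Q(x,I)\le\theta(x)\beta^{\omega(x,I)}+\alpha\sum_{k=0}^{n-1}\beta^{e_k}Q(z_k,J_k).
\end{equation}
Moreover $Q(x,I)\le1$, and this remains true if $\theta$ is replaced by the constant $1$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:potential} gives $e_k\ge\Psi(x,I)-\Psi(x,I_k)=\omega(x,I\setminus I_k)$.

The term $y=x$ of $Q(x,I)$ equals $\theta(x)\beta^{\omega(x,I)}$. Let $y\in C(x,I)\setminus\{x\}$, and let $k$ be the least index such that $z_k$ lies on a geodesic from $x$ to $y$. We claim that $y\in C(z_k,J_k)$. Clearly $|y|=|z_k|+\dist(z_k,y)$. Let $w$ be a neighbour of $z_k$ on a geodesic from $z_k$ to $y$. Then $w\in N^+(z_k)$, and every common neighbour of $x$ and $w$ lies on a geodesic from $x$ to $y$. Such a common neighbour belongs to $I$, and hence to $I_k$ by the minimality of $k$. Thus $w\in J_k$, which proves the claim. The term of $y$ in $Q(x,I)$ is $\alpha\beta^{e_k}$ times its term in $Q(z_k,J_k)$, so \eqref{eq:recursion} follows.

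We prove $Q\le1$ by downward induction on $|x|$. By \eqref{eq:omega} we have $e_k\ge k$ and $\omega(x,I)\ge n$. Therefore
\[
 Q(x,I)\le\beta^n+\alpha\sum_{k=0}^{n-1}\beta^k=1 ,
\]
where the sum is empty if $x$ has no children. The only property of $\theta$ used is $0<\theta\le1$.
\end{proof}

Define
\begin{equation}\label{eq:R}
 R_o(\alpha)=\sum_{y\in V}\theta(y)\,\alpha^{|y|}\beta^{S+\sigma(y)-2|y|}
 =\beta^{S-\omega(o,N(o))}\,Q\bigl(o,N(o)\bigr).
\end{equation}

\begin{proposition}\label{prop:entropy}
For every $\alpha\in(0,1)$ we have $R_o(\alpha)\le1$ and
\begin{equation}\label{eq:entropy}
 \cH(\alpha)\le\log R_o(\alpha)+\ell\,\E_\alpha\bigl(\sigma(y)-|y|\bigr).
\end{equation}
\end{proposition}
\begin{proof}
The first bound follows from \eqref{eq:omega} and Lemma~\ref{lem:recursion}. For the second, apply \eqref{eq:gibbs} with $\nu=\mu_\alpha$ and $W(y)=\theta(y)k_\alpha(y)\beta^{\sigma(y)-|y|}$, whose sum is $R_o(\alpha)$.
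\end{proof}

\section{Weighted volume comparison}\label{sec:comparison}

Substituting the formula for $\E_\alpha|y|$ from \eqref{eq:evolution} into \eqref{eq:entropy} gives the differential inequality
\begin{equation}\label{eq:ode}
 \cH(\alpha)+\alpha\beta\ell\,\cH'(\alpha)\le\log R_o(\alpha)-\ell\,\bigl(\alpha S-\E_\alpha\sigma\bigr).
\end{equation}
The last bracket is nonnegative by Proposition~\ref{prop:balance}.

\begin{proposition}[Comparison principle]\label{prop:comparison}
Let $\alpha_0\in(0,1)$, and suppose that $R_o\le c$ on $(0,\alpha_0]$. Then $Z\le c$ on $(0,\alpha_0]$. If $Z(\alpha_0)=c$, then $R_o(\alpha_0)=c$, the graph is bipartite, and $\Deg\equiv D$.
\end{proposition}
\begin{proof}
Both $R_o(\alpha)$ and $Z(\alpha)$ tend to $\theta(o)$ as $\alpha\downarrow0$. Hence $\cH$ extends continuously to $[0,\alpha_0]$, with $\cH(0)\le\log c$. If the maximum of $\cH$ on this interval exceeded $\log c$, it would be attained at some $\alpha>0$, and there $\cH'(\alpha)\ge0$. This contradicts \eqref{eq:ode}.

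If $Z(\alpha_0)=c$, then $\alpha_0$ is a maximum point, so $\cH'(\alpha_0)\ge0$. Now \eqref{eq:ode} forces $R_o(\alpha_0)=c$ and $\E_{\alpha_0}\sigma=\alpha_0S$, and Proposition~\ref{prop:balance} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:weighted}]
Take $m_*=m_{\max}$. Propositions~\ref{prop:entropy} and \ref{prop:comparison} give $Z\le1$ on $(0,1)$. With $\alpha=s/(1+s)$ this is \eqref{eq:weighted}.
\end{proof}

\section{The equality case}\label{sec:rigidity}

\begin{proof}[End of the proof of Theorem~\ref{thm:weighted}]
The weighted hypercubes give equality by Example~\ref{ex:cube}. Conversely, suppose that $\vol(G)=2^Sm_{\max}$. Take $m_*=m_{\max}$ and $\alpha=1/2$. Then $Z(1/2)=1$ for every choice of the root. By Proposition~\ref{prop:comparison}, $G$ is bipartite, $\Deg\equiv D$, and $Q(o,N(o))=R_o(1/2)=1$.

Since $Q(o,N(o))\le1$ also holds with $\theta$ replaced by $1$, we must have $\theta\equiv1$. So $m$ is constant. Next, \eqref{eq:recursion} gives
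\[
 1=Q\bigl(o,N(o)\bigr)\le\beta^{\omega(o,N(o))}+1-\beta^{d_o}.
\]
Hence $\omega(o,N(o))\le d_o$, which means that $q(o,z)=K/2$ for every $z\sim o$. The root is arbitrary, so all rates equal $K/2$ and $G$ is $S$-regular.

It follows that $L/D$ is the normalized Laplacian of $G$, and $\kappa_{\mathrm{LLY}}\ge K/D=2/S$. Since $G$ is bipartite and $|V|=2^S$, Theorem~\ref{thm:GLLY} gives $G\cong H_S$.
\end{proof}

Taking $m\equiv1$ and $b=1$ on edges, we obtain a statement for the unnormalized Laplacian.

\begin{corollary}
Let $G$ be a finite connected triangle-free simple graph with maximum degree $d\ge1$. If its unnormalized Laplacian has curvature at least $K\in(0,2]$, then $|V|\le2^{2d/K}$. Equality holds if and only if $K=2$ and $G\cong H_d$.
\end{corollary}

\section{Application to the normalized Laplacian}\label{sec:normalized}

In this section $G$ satisfies the hypotheses of Theorem~\ref{thm:main}. It is finite by the diameter bound of \cite{LLY}. We take $m(x)=d_x$, $q(x,y)=1/d_x$ and $K=\kappa$, so that $D=1$ and $S=2/\kappa$. Put
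\[
 \lambda_x=\frac S{d_x},\qquad\text{so that}\qquad \omega(x,I)=\lambda_x|I|.
\]

Let $x$ be a neighbour of the root. Since there are no triangles, $J(o,N(o),x)=N(x)\setminus\{o\}$, and
\begin{equation}\label{eq:first-step}
 \Psi\bigl(o,N(o)\bigr)=S,\qquad \Psi\bigl(x,N(x)\setminus\{o\}\bigr)=S-2\lambda_x .
\end{equation}
Lemma~\ref{lem:potential} therefore gives $\lambda_x\ge1$. The root is arbitrary, so this holds at every vertex. Thus $q\ge K/2$ on all edges, and the preceding sections apply. We choose $m_*=S$, so that $\theta(x)=1/\lambda_x$.

Let
\[
 \Lambda=\frac{\sum_xd_x\lambda_x}{\sum_xd_x}=\frac{S|V|}{\vol(G)}.
\]
By \eqref{eq:evolution}, for every root,
\begin{equation}\label{eq:Z-half}
 Z\bigl(\tfrac12\bigr)=\frac{|V|}{2^S\Lambda}.
\end{equation}
We must therefore improve the bound $R_o\le1$ by the factor $\Lambda$.

\begin{proposition}\label{prop:root}
There is a root $o$ such that $R_o(\alpha)\le1/\Lambda$ for all $\alpha\in(0,1/2]$.
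\end{proposition}

The gain comes from vertices of small degree near the root. It is measured by the function
\[
 \ph(\lambda)=\frac{\alpha}{1-\beta^\lambda}\qquad(\lambda\ge1).
\]
This function is decreasing, $\ph(1)=1$, and
\begin{equation}\label{eq:phi}
 \frac1\lambda\le\ph(\lambda)\le\frac{\beta^{(1-\lambda)/2}}{\lambda}.
\end{equation}
The lower bound is Bernoulli's inequality. The upper bound is $\sinh(\lambda\ell/2)\ge\lambda\sinh(\ell/2)$.

\begin{lemma}\label{lem:refined}
In the notation of Lemma~\ref{lem:recursion}, for $0\le j\le n$,
\begin{equation}\label{eq:refined}
 Q(x,I)\le\alpha\sum_{k=0}^{j-1}\beta^{e_k}Q(z_k,J_k)+\beta^{j\lambda_x}\ph(\lambda_x).
\end{equation}
In particular $Q(x,I)\le\ph(\lambda_x)$. If $x$ is a neighbour of the root, then
\begin{equation}\label{eq:root-step}
 R_o\le\alpha\beta^{2\lambda_x-2}\,Q\bigl(x,N(x)\setminus\{o\}\bigr)+\frac{\beta^{(\lambda_o+1)/2}}{\lambda_o}
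 \le\frac{\alpha}{\lambda_x}+\frac{\beta}{\lambda_o}.
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{eq:recursion}, a term with index $k\ge j$ is at most $\alpha\beta^{k\lambda_x}$, because $e_k\ge k\lambda_x$ and $Q\le1$. By \eqref{eq:phi},
\[
 \theta(x)\beta^{\omega(x,I)}=\frac{\beta^{n\lambda_x}}{\lambda_x}
 \le\beta^{n\lambda_x}\ph(\lambda_x)=\alpha\sum_{k\ge n}\beta^{k\lambda_x}.
\]
Summing the geometric series over $k\ge j$ gives \eqref{eq:refined}.

We have $R_o=Q(o,N(o))$. Apply \eqref{eq:refined} at the root with $z_0=x$ and $j=1$. Here $e_0=2\lambda_x-2$ by \eqref{eq:first-step}, and $\beta^{\lambda_o}\ph(\lambda_o)\le\beta^{(\lambda_o+1)/2}/\lambda_o$ by \eqref{eq:phi}. This gives the first inequality in \eqref{eq:root-step}. The second follows from $Q(x,\cdot)\le\ph(\lambda_x)$ and
\begin{equation}\label{eq:psi}
 \beta^{2\lambda-2}\ph(\lambda)\le1/\lambda\qquad(\lambda\ge1),
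\end{equation}
which is another consequence of \eqref{eq:phi}.
\end{proof}

We also need a scalar inequality, which is proved in Appendix~\ref{sec:scalar}. Write $u_+=\max\{u,0\}$.

\begin{lemma}\label{lem:scalar}
Let $0<\alpha\le1/2$, $t\ge0$ and $j=\max\{1,\lfloor t\rfloor\}$. Then
\[
 T_j(t):=\frac{1+t}{1+2t}\,\beta^{1+t}
 +\alpha(1+t)\Bigl(j\alpha\,\ph(1+t)\,\beta^{(2t-2)_+}+\beta^j\Bigr)\le1 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:root}]
Let $U=\{z\in V:\lambda_z\ge\Lambda\}$. If $U$ contains two adjacent vertices, take one as the root and the other as $x$ in \eqref{eq:root-step}. This gives $R_o\le1/\Lambda$. We may thus assume that $U$ is an independent set. In particular $U\ne V$.

\smallskip
\emph{Step 1: choice of the root.}
Since $\sum_vd_v(\lambda_v-\Lambda)=0$ and every edge at a vertex of $U$ leads to $V\setminus U$,
\[
 \sum_{x\notin U}\ \sum_{z\in U\cap N(x)}(\lambda_z-\Lambda)=\sum_{x\notin U}d_x(\Lambda-\lambda_x).
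\]
Hence there is a vertex $x\notin U$ with
\[
 \sum_{z\in U\cap N(x)}(\lambda_z-\Lambda)\ge d_x(\Lambda-\lambda_x)>0 .
\]
Put $a=\lambda_x$ and $M=|U\cap N(x)|\ge1$, and define $t>0$ by $\Lambda=a(1+t)$. Choose as the root a vertex $o\in U\cap N(x)$ for which $\lambda_o$ is largest. Then
\[
 M(\lambda_o-\Lambda)\ge d_x\,a\,t=St .
\]
Using first $M\le d_x$ and then $\lambda_o\le S$, we obtain
\begin{equation}\label{eq:constraints}
 \lambda_o\ge a(1+2t),\qquad \frac{\Lambda}{\lambda_o}\le1-\frac tM .
\end{equation}
In particular $t<M$.

If $M=1$, then \eqref{eq:root-step}, \eqref{eq:constraints} and $\alpha\le\beta$ give
\[
 \Lambda R_o\le\alpha(1+t)+\beta(1-t)\le1 .
\]
From now on let $M\ge2$. Then $j=\max\{1,\lfloor t\rfloor\}$ is at most $M-1$.

\smallskip
\emph{Step 2: the children of $x$.}
Enumerate $I=N(x)\setminus\{o\}$ so that $z_0,\dots,z_{j-1}\in U$, and let $k<j$. The vertex $z_k$ has a parent, so $\sigma(z_k)\ge\lambda_{z_k}\ge\Lambda$. Hence
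\[
 \Psi(z_k,J_k)\le S-2\sigma(z_k)\le S-2\Lambda .
\]
Together with \eqref{eq:first-step}, this gives $e_k\ge2\Lambda-2a-2=2at-2$. We also have $e_k\ge ka$. As $a\ge1$,
\[
 e_k-ka\ge\bigl(a(2t-k)-2\bigr)_+\ge(2t-k-2)_+ .
\]
Moreover $Q(z_k,J_k)\le\ph(\lambda_{z_k})\le\ph(1+t)$. Put
\[
 c_k=\ph(1+t)\,\beta^{(2t-k-2)_+}\quad(0\le k<j),\qquad c_j=1,
\]
so that $c_0\le c_1\le\dots\le c_j$. Since $\alpha=\ph(a)(1-\beta^a)$, inequality \eqref{eq:refined} yields
\[
 \frac{Q(x,I)}{\ph(a)}\le\sum_{k=0}^{j-1}(1-\beta^a)\beta^{ka}c_k+\beta^{ja}
 =c_0+\sum_{k=1}^j(c_k-c_{k-1})\beta^{ka}.
\]
The last expression is nonincreasing in $a$, so it is at most its value at $a=1$. Therefore
\begin{equation}\label{eq:children}
 \frac{Q(x,I)}{\ph(a)}\le\alpha\sum_{k=0}^{j-1}\beta^kc_k+\beta^j
 \le j\alpha\,\ph(1+t)\,\beta^{(2t-2)_+}+\beta^j .
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
By \eqref{eq:psi} and by the first inequality in \eqref{eq:constraints},
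\[
 \Lambda\,\beta^{2a-2}\ph(a)\le1+t,\qquad
 \frac{\Lambda}{\lambda_o}\,\beta^{(\lambda_o+1)/2}\le\frac{1+t}{1+2t}\,\beta^{1+t}.
\]
Inserting these bounds and \eqref{eq:children} into the first inequality of \eqref{eq:root-step} gives $\Lambda R_o\le T_j(t)$. Lemma~\ref{lem:scalar} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the root given by Proposition~\ref{prop:root}. Proposition~\ref{prop:comparison}, with $\alpha_0=1/2$ and $c=1/\Lambda$, gives $Z(1/2)\le1/\Lambda$. By \eqref{eq:Z-half}, this says that $|V|\le2^S=2^{2/\kappa}$.

If equality holds, then $Z(1/2)=c$, so $G$ is bipartite by Proposition~\ref{prop:comparison}. Theorem~\ref{thm:GLLY} then gives $G\cong H_d$ and $\kappa=2/d$. Conversely, $H_d$ has $2^d$ vertices and Lin--Lu--Yau curvature $2/d$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:scalar}}\label{sec:scalar}

We reduce the inequality to integer values of $t$ by convexity. A product of positive, decreasing, convex functions is convex. Hence the first term of $T_j$ is convex in $t$. The term $\alpha(1+t)\beta^j$ is affine.

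\smallskip
\emph{The case $j=1$, $0\le t\le2$.}
The function $B(u)=u/(\ee^u-1)$ is positive, decreasing and convex on $(0,\infty)$. With $u=(1+t)\ell$,
\[
 (1+t)\ph(1+t)=\frac\alpha\ell\bigl(u+B(u)\bigr),\qquad
 (1+t)\ph(1+t)\beta^{2t-2}=\frac\alpha\ell\,B(u)\,\beta^{t-3}.
\]
Both expressions are convex in $t$. So $T_1$ is convex on $[0,1]$ and on $[1,2]$, and it suffices to check $t=0,1,2$.

First, $T_1(0)=\beta+\alpha(\alpha+\beta)=1$. Next, $\ph(2)=1/(1+\beta)$ and $\beta\ge1/2$ give
\[
 1-T_1(1)=1-\frac23\beta^2-\frac{2\alpha^2}{1+\beta}-2\alpha\beta
 =\frac{(2\beta-1)(2\beta^2-3\beta+3)}{3(1+\beta)}\ge0 .
\]
Finally, $3\ph(3)\le1/\beta$ by \eqref{eq:phi}, so
\[
 T_1(2)\le\frac35\beta^3+\alpha^2\beta+3\alpha\beta
 =\frac35\beta^3+3\alpha\beta^2+4\alpha^2\beta .
\]
Subtract this from $1=(\alpha+\beta)^3$ and put $s=\alpha/\beta\in(0,1]$. We get
\[
 1-T_1(2)\ge\beta^3\Bigl(\frac25-s^2(1-s)\Bigr)>0,
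\]
because $s^2(1-s)\le1/4$.

\smallskip
\emph{The case $j\ge2$, $j\le t\le j+1$.}
By \eqref{eq:phi} and $t\ge2$,
\[
 (1+t)\ph(1+t)\beta^{2t-2}\le\beta^{3t/2-2}\le\beta^{t-1}.
\]
Therefore
\[
 T_j(t)\le\widetilde T(t):=\beta^{1+t}+j\alpha^2\beta^{t-1}+\alpha(1+t)\beta^j .
\]
The function $\widetilde T$ is convex. At the left endpoint,
\[
 \widetilde T(j)=\beta^j+j\alpha\beta^{j-1}\le(\alpha+\beta)^j=1 .
\]
At the right endpoint, since $2j+2\le\binom{j+2}2$ for $j\ge2$,
\[
 \widetilde T(j+1)=\beta^{j+2}+(j+2)\alpha\beta^{j+1}+(2j+2)\alpha^2\beta^j\le(\alpha+\beta)^{j+2}=1 .
\]
This proves the lemma.\qed

\end{document}
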